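\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Outliers and global stability of elliptic networks]{Outliers and the global stability of networks with elliptic and low rank couplings}
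\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the network $\dot x=-x+(gX_N+C_N)\tanh(x)$ in $\R^N$, where $X_N$ is an elliptic random matrix with correlation $\rho$ and finite fourth moment, and $C_N$ is a symmetric matrix of bounded rank. For $\rho\ge0$ we determine the region in which the network is globally stable. Its boundary consists of the curve $g(1+\rho)=1$ and the curve on which the outlier created by $C_N$ reaches $1$. Inside this region every solution decays exponentially, with constants independent of $N$. For negative $\rho$ we prove that the solution from any prescribed initial state decays up to the sharp threshold $g(1+\rho)=1$. The proofs use an isotropic law that holds simultaneously on all sparse coordinate subspaces, and a Gaussian argument that excludes approximately periodic orbits of arbitrary period.
\end{abstract}

\maketitle

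\section{Introduction}

This paper concerns the long-time behavior of the system
\begin{equation}\label{eq:net}
\dot x=-x+M\phi(x),\qquad x\in\R^N,
\end{equation}
when $M$ is the sum of a random matrix with correlated entries and a matrix of low rank. It is the standard rate model of a recurrent neural network. We first specify the function $\phi$, which acts on each coordinate.

\begin{definition}[Activation functions]
An \emph{activation function} is an odd function $\phi\in C^3(\R)$ with bounded derivatives such that $|\phi|\le1$ and $0\le\phi'\le1=\phi'(0)$.
\end{definition}

The main example is $\tanh$. The origin is an equilibrium of \eqref{eq:net}. It is \emph{linearly stable} if all eigenvalues of $M$ have real part less than $1$, and \emph{globally stable} if every solution tends to it. The first property is a question about the spectrum. The second involves all initial states, including those chosen with knowledge of $M$, and an infinite time horizon.

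\subsection{Elliptic random matrices and their outliers}

Reciprocal couplings in a network are often correlated. The following ensemble models this.

\begin{definition}[Condition {\bf C0}]
Let $(\xi_1,\xi_2)$ be a pair of real random variables with mean zero, unit variance and finite fourth moment, and put $\rho:=\E\xi_1\xi_2$. Let the pairs $(y_{ij},y_{ji})$, $1\le i<j$, be copies of $(\xi_1,\xi_2)$, and let the $y_{ii}$ be identically distributed, real, centered and of finite variance. Assume that all these pairs and diagonal entries are independent. We then say that $X_N:=N^{-1/2}(y_{ij})_{i,j\le N}$ satisfies condition {\bf C0} with correlation $\rho$.
\end{definition}

Let $\mathcal E_\rho$ be the convex hull of the curve $\{w+\rho/w:|w|=1\}$. It is a filled ellipse with semi-axes $1+\rho$ and $1-\rho$. Throughout the paper,
\[
M=M_N:=gX_N+C_N,
\]
where $g>0$ is fixed and $C_N$ is a deterministic real symmetric matrix whose rank and norm are bounded in $N$. The spectrum of $M$ is described by two results.

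\begin{theorem}[Elliptic law, \cite{NO}]\label{thm:elliptic}
If $|\rho|<1$, the empirical spectral measure of $M_N$ converges almost surely to the uniform distribution on $g\mathcal E_\rho$.
\end{theorem}

For $\rho=1$ the limit is the semicircle law on $[-2g,2g]$.

\begin{theorem}[Outliers, O'Rourke--Renfrew {\cite[Theorem 2.4]{OR}}]\label{thm:outliers}
Suppose the nonzero eigenvalues of $C_N$ do not depend on $N$. Almost surely, each eigenvalue $\lambda$ of $C_N$ with $|\lambda|>g$ gives rise to an eigenvalue of $M_N$ converging to $\lambda+\rho g^2/\lambda$, and the largest distance from the remaining eigenvalues to $g\mathcal E_\rho$ tends to zero.
\end{theorem}

Linear stability can therefore be lost in two ways. Either the ellipse reaches the point $1$, or an outlier does.

\subsection{Stability of random networks}

Sompolinsky, Crisanti and Sommers \cite{SCS} predicted that, for independent couplings, all activity dies out when $g<1$. Mart\'i, Brunel and Ostojic \cite{MBO} described the phase diagram for elliptic couplings, where the quiescent phase is $g(1+\rho)<1$. Mastrogiuseppe and Ostojic \cite{MO} studied low rank structure added to random couplings, where an outlier can end the quiescent phase earlier. These works rest on linearization, mean-field theory and simulation. Equilibria of elliptic networks have recently been counted by Kac--Rice and replica computations \cite{Comp,Count}.

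Rigorous mean-field and universality theorems, such as \cite{BG,CT,DG}, treat bounded time intervals and initial states independent of the couplings. They do not exclude other attractors. Wainrib and Touboul \cite{WT} argue for global stability with independent couplings by locating the spectrum of the Jacobian at a point $x$. That computation takes $x$ independent of the couplings, so it does not cover all states at once. The same issue of quantifiers arises for the discrete-time estimate of \cite{ZMW}, as is explained in \cite{WG}.

The global results we know of in the literature come from deterministic criteria such as the following.

\begin{theorem}[Matsuoka \cite{Mat}; see also \cite{FT}]\label{thm:mat}
If the largest eigenvalue of $(M+M^\T)/2$ is less than $1$, then the origin is globally stable for \eqref{eq:net}.
\end{theorem}

For $C_N=0$ this applies when $g\sqrt{2(1+\rho)}<1$. It misses the predicted threshold by the factor $\sqrt{2/(1+\rho)}$, and it is sharp only at $\rho=\pm1$. Our aim is to close this gap for correlated couplings, and to find the exact effect of $C_N$.

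\section{Main results}

In all statements, $X_N$ satisfies condition {\bf C0} with correlation $\rho$, and $\phi$ is an activation function. When $\rho\ge0$ and $g(1+\rho)<1$, we set
\begin{equation}\label{eq:lstar}
\lambda_*:=\frac{1+\sqrt{1-4\rho g^2}}{2}.
\end{equation}
This is the solution $\lambda>g$ of $\lambda+\rho g^2/\lambda=1$. In other words, it is the eigenvalue of $C_N$ whose outlier lies at $1$.

\begin{theorem}[Global stability]\label{thm:main}
Let $0\le\rho\le1$.
\begin{enumerate}[(i)]
\item Suppose $g(1+\rho)<1$ and $\limsup_N\lambda_{\max}(C_N)<\lambda_*$. Then there are constants $K,c>0$ such that almost surely, for all large $N$, every solution of \eqref{eq:net} satisfies
\begin{equation}\label{eq:decay}
\|x(t)\|\le Ke^{-ct}\|x(0)\|\qquad\text{for all }t\ge0.
\end{equation}
\item Suppose that $g(1+\rho)>1$, or that $g(1+\rho)<1$ and $\liminf_N\lambda_{\max}(C_N)>\lambda_*$. Then almost surely, for all large $N$, the matrix $M_N$ has an eigenvalue with real part greater than $1$, and the origin is unstable.
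\end{enumerate}
\end{theorem}

\begin{remark}
Away from the phase boundary, linear and global stability are thus equivalent. In case (i) the network has no other equilibrium, no periodic orbit and no chaotic invariant set. The eigenvectors of $C_N$ may be localized, and its negative eigenvalues are restricted only by the bound on $\|C_N\|$.
\end{remark}

Taking for $C_N$ the matrix with all entries $\mu/N$ gives the following.

\begin{corollary}[Couplings with nonzero mean]
Let $\rho\ge0$, $g(1+\rho)<1$ and $\mu\in\R$, and add $\mu/N$ to each entry of $gX_N$. Almost surely, for all large $N$, the origin is globally exponentially stable if $\mu<\lambda_*$, and unstable if $\mu>\lambda_*$.
\end{corollary}

For negative $\rho$, the threshold $1/(1+\rho)$ exceeds $1$ and diverges as $\rho\to-1$. The spectral radius of $M$ can then be arbitrarily large in the linearly stable phase. We reach this threshold for initial states chosen without knowledge of the couplings.

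\begin{theorem}[Prescribed initial states]\label{thm:typical}
Let $-1\le\rho\le1$ and $g(1+\rho)<1$, and let $C_N$ be negative semidefinite (for instance, zero). Let $x^{(N)}\in\R^N$ be deterministic with $\|x^{(N)}\|=O(\sqrt N)$. Then there are $K,c>0$ such that almost surely, for all large $N$, the solution with $x(0)=x^{(N)}$ satisfies \eqref{eq:decay}.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:elliptic}, the origin is unstable when $g(1+\rho)>1$, so the threshold is sharp. For $-1<\rho<0$ we do not prove that \emph{all} solutions decay up to this threshold, and we do not know whether they do.
\end{remark}

\subsection{Overview}

O'Rourke and Renfrew \cite{OR}, building on \cite{BN,KY,Tao}, locate outliers in two steps. A low rank perturbation interacts with $X_N$ only through a compression of the resolvent $G(z)=(X_N-z)^{-1}$. By an isotropic law, that compression is close to a scalar $m(z)$.

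We apply this idea to the nonlinearity. If $\|x\|/\sqrt N$ is small, then $\phi(x)-x$ is negligible outside a small set $S$ of saturated coordinates. It therefore acts as a time-dependent perturbation of rank $|S|$. The set $S$ depends on the couplings and may have size proportional to $N$, so we prove an isotropic law for all such sets at once. Combined with the classical circle criterion argument \cite{Z}, it shows that a ball of radius of order $\sqrt N$ is attracted to the origin (Section \ref{sec:local}).

It remains to show that solutions enter this ball. In Section \ref{sec:univ} we reduce this to Gaussian couplings by the Lindeberg method, in the form used in \cite{Ch}. For $\rho\ge0$ we then split the Gaussian matrix into a symmetric part and a part $Z$ with independent entries, as in \cite[Remark 5.4]{OR}. The symmetric part carries the same outliers as $M$, so it defines a stable system, which is driven by the field $Z\phi(x)$.

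In Section \ref{sec:global} we compare this field with an independent Gaussian field. The comparison averages a path density over $Z$, a device from \cite{BG}. Our noise decays exponentially in time, which makes the cost of the comparison $e^{O(N)}$ uniformly in the length of the orbit. This is enough to show that every orbit almost returns to a previous state. For an orbit that almost closes up, the cost improves to $e^{\eps N}$ with $\eps$ small, and this forces the orbit to be close to the origin.

Section \ref{sec:typical} completes the proof of Theorem \ref{thm:typical}, using the conditioning technique of \cite{Bo}. Two standard arguments are placed in the appendices.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert--Schmidt and trace norms, and $\tr_N:=N^{-1}\tr$. For $x,y\in\R^N$ we put $\langle x,y\rangle_N:=x\cdot y/N$ and $|x|_N:=\|x\|/\sqrt N$. For a path $f$ and an interval $I$ we put $\|f\|_I^2:=\int_I|f(t)|_N^2\,dt$. The coordinate projection onto $S\subset\{1,\dots,N\}$ is $P_S$. For a solution $x$ we always write $v:=\phi(x)$.

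\emph{Eventually} means almost surely for all large $N$. \emph{With high probability} means with probability tending to one. The symbols $O$ and $o$ refer to $N\to\infty$ with all other parameters fixed. The letters $K,c$ denote positive constants, independent of $N$, that may change from line to line.

\section{Preliminary tools}

\subsection{The resolvent}

Let $m(z)$ be the solution of $m=-1/(z+\rho m)$ that is analytic outside $\mathcal E_\rho$ and vanishes at infinity. The next theorem collects Lemma 3.3, Theorem 2.10, Theorem 5.1 and Lemma 3.4 of \cite{OR}.

\begin{theorem}[O'Rourke--Renfrew]\label{thm:OR}
Assume condition {\bf C0}, and let $\delta_0>0$.
\begin{enumerate}[(i)]
\item Almost surely, $\limsup_N\|X_N\|\le4$.
\item There is $K$ such that eventually $\|G(z)\|\le K$ whenever $\dist(z,\mathcal E_\rho)\ge\delta_0$.
\item For deterministic unit vectors $u_N,u_N'$, almost surely $u_N^*(G(z)-m(z))u_N'\to0$, uniformly for $\dist(z,\mathcal E_\rho)\ge\delta_0$.
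\item There is $K$ such that for every large $L$ there are matrices $\hat X_N$ with the following properties. They satisfy condition {\bf C0} with a correlation $\hat\rho$, have zero diagonal, and have entries bounded by $4L/\sqrt N$. Moreover $|\rho-\hat\rho|\le K/L$, and almost surely $\limsup_N\|X_N-\hat X_N\|\le K/L$.
\end{enumerate}
\end{theorem}

Applying (iii) to independent uniformly distributed unit vectors $u_N=u_N'$ shows that $\tr_NG(z)\to m(z)$ almost surely. We also have $|m|<1$ outside $\mathcal E_\rho$. Indeed, $m$ vanishes at infinity, and $|m(z)|=1$ would give $z=-1/m-\rho m\in\mathcal E_\rho$.

Suppose $g(1+\rho)<1$. Then $\HH:=\{\Re z\ge1\}$ is at positive distance from $g\mathcal E_\rho$. On $\HH$ we use the rescaled quantities
\[
R(z):=(z-gX_N)^{-1},\qquad r(z):=-g^{-1}m(z/g).
\]
They satisfy
\begin{equation}\label{eq:r}
\frac1{r(z)}=z-\rho g^2r(z),\qquad \sup_{z\in\HH}g|r(z)|<1.
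\end{equation}
If $\rho\ge0$, put $s:=g\sqrt\rho$, so that $2s\le g(1+\rho)<1$. Then $r(z)=\int(z-t)^{-1}d\mu_s(t)$, where $\mu_s$ is the semicircle law on $[-2s,2s]$ (a point mass if $s=0$). In particular,
\begin{equation}\label{eq:r1}
|r(z)|\le r(1)=\frac1{\lambda_*}\quad(z\in\HH),\qquad \int\frac{d\mu_s(t)}{(1-t)^2}=\frac{r(1)^2}{1-s^2r(1)^2}.
\end{equation}

\subsection{A priori bounds}

Put $K_0:=1+5g+\sup_N\|C_N\|$, so that eventually $\|M\|\le K_0$. Fix $K_1\ge K_0+1$. In the setting of Theorem \ref{thm:typical} we also require $K_1\ge\sup_N|x^{(N)}|_N$. Let $\BB:=\{|x|_N\le K_1\}$.

When $\|M\|\le K_0$, every solution satisfies
\begin{equation}\label{eq:apriori}
|x(t)|_N\le e^{-t}|x(0)|_N+(1-e^{-t})K_0,\qquad |\dot x|_N\le(K_0+1)|x|_N.
\end{equation}
Hence $\BB$ is forward invariant. Inside $\BB$, the paths $x$ and $v$ are $2K_1$-Lipschitz for $|\cdot|_N$, and $|\ddot x|_N\le K$. By the variation of constants formula, two solutions in $\BB$ satisfy, on every interval $I$,
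\begin{equation}\label{eq:xv}
\|x-x'\|_I\le2K_1+K_0\|v-v'\|_I.
\end{equation}

\subsection{Gaussian inequalities and Gram matrices}

Let $f$ be an $L$-Lipschitz function of a standard Gaussian vector. We use the concentration bound $\P(f\ge\E f+Lt)\le e^{-t^2/2}$ and the Poincar\'e inequality $\operatorname{Var}f\le\E\|\nabla f\|^2$; see \cite{BLM}. In particular, if $\Xi$ has $N$ rows and independent standard Gaussian entries, and $B$ is deterministic, then
\begin{equation}\label{eq:gauss}
\P\Big(N^{-1/2}\|\Xi B\|_2>(1+\sqrt{2u})\|B\|_2\Big)\le e^{-uN}\qquad(u>0).
\end{equation}

On positive semidefinite matrices we use the metric $\Delta(Q,Q'):=\|Q^{1/2}-Q'^{1/2}\|_2$. The inequalities of Araki--Yamagami \cite{AY} and Powers--St\o rmer \cite{PS} state that
\begin{equation}\label{eq:AY}
\Delta(B^\T B,B'^\T B')\le\sqrt2\,\|B-B'\|_2,\qquad\Delta(Q,Q')^2\le\|Q-Q'\|_1.
\end{equation}

A matrix with $k\times k$ blocks is called \emph{exchangeable} if it has the form
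\begin{equation}\label{eq:exch}
\mathbf 1\mathbf 1^\T\otimes Q_0+I_k\otimes Q_1
\end{equation}
with $Q_0,Q_1$ positive semidefinite, where $\mathbf 1=(1,\dots,1)^\T\in\R^k$. The next lemma is proved in Appendix \ref{app:gram}.

\begin{lemma}[Extraction]\label{lem:ramsey}
For all integers $k,p\ge1$ there is an integer $k'$ with the following property. Among any $k'$ $p$-tuples of vectors in the unit ball of a real Hilbert space, there are $k$ tuples whose joint Gram matrix is within trace norm distance $1$ of an exchangeable matrix.
\end{lemma}

\section{The isotropic law on sparse sets and local stability}\label{sec:local}

\subsection{Isotropic law on sparse sets}

\begin{theorem}\label{thm:iso}
Assume condition {\bf C0}. For all $\delta_0,\eps>0$ there is $\delta>0$ such that the following holds for any deterministic unit vectors $u=u_N\in\R^N$. Eventually, for all sets $S$ with $|S|\le\delta N$ and all $z$ with $\dist(z,\mathcal E_\rho)\ge\delta_0$,
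\[
\max\big\{\|P_S(G-m)P_S\|,\ \|P_S(G-m)u\|,\ \|u^\T(G-m)P_S\|\big\}\le\eps.
\]
\end{theorem}

\begin{proof}
We may assume $\delta_0\le1$. By Theorem \ref{thm:OR}(ii), the functions $a^*(G(z)-m(z))b$, for unit vectors $a,b$, are eventually analytic and uniformly bounded on the connected domain $\{\dist(z,\mathcal E_\rho)>\delta_0/2\}\cup\{\infty\}$. By Montel's theorem and the identity theorem, there are $\eps'>0$ and a finite subset of $[8,9]$ such that a bound $\eps'$ on this subset implies the bound $\eps$ for $\dist(z,\mathcal E_\rho)\ge\delta_0$.

It therefore suffices to treat one real $z\in[8,9]$ and an arbitrary $\eps$. For such $z$, replacing $X_N$ and $\rho$ by $\hat X_N$ and $\hat\rho$ changes $G$ and $m$ by arbitrarily little when $L$ is large. So we may assume that $X=X_N$ has zero diagonal and entries bounded by $4L/\sqrt N$. We may also take $|S|=\lfloor\delta N\rfloor$.

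Let $G':=(X_{S^cS^c}-z)^{-1}$. If $\|X\|\le5$, then $G$ and $G'$ have norm at most $1/3$, and the Schur complement formula gives
\begin{equation}\label{eq:schur}
\begin{aligned}
G_{SS}^{-1}&=X_{SS}-z-X_{SS^c}G'X_{S^cS},\\
(Gu)_S&=G_{SS}\big(u_S-X_{SS^c}G'u_{S^c}\big).
\end{aligned}
\end{equation}
Moreover, $G-(0\oplus G')$ has rank at most $|S|$. Hence $|N^{-1}\tr G'-m|\le2\delta$ eventually, for all $S$ at once.

Fix $\eta>0$, a set $S$, and unit vectors $a,b\in\R^S$. Condition on $X_{S^cS^c}$, assumed to have norm at most $5$. Each of
\[
a^\T X_{SS}b,\qquad a^\T X_{SS^c}G'u_{S^c},\qquad a^\T X_{SS^c}G'X_{S^cS}b-\rho\,(a\cdot b)\frac{\tr G'}N
\]
exceeds $\eta$ in modulus with probability at most $4e^{-cN}$, where $c=c(L,\eta)$. For the first two this is Hoeffding's inequality. For the third it is Lemma \ref{lem:hw}, applied to the independent pairs $(\sum_ia_iy_{ij},\sum_ib_iy_{ji})$, $j\in S^c$, whose covariance is $\rho\,a\cdot b$.

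Let $a,b$ range over a $1/4$-net of the unit sphere of $\R^S$. The number of triples $(S,a,b)$ is at most $\binom N{\lfloor\delta N\rfloor}9^{2\delta N}$, which is at most $e^{cN/2}$ if $\delta$ is small. By the Borel--Cantelli lemma and \eqref{eq:schur}, eventually, for all $S$,
\[
\|G_{SS}^{-1}+z+\rho m\|\le K(\eta+\delta),\qquad\|X_{SS^c}G'u_{S^c}\|\le K\eta,
\]
with an absolute constant $K$. Since $z+\rho m=-1/m$, the first two bounds of the theorem follow for small $\eta$ and $\delta$. The third is the second applied to $X^\T$.
\end{proof}

\subsection{Adding the low rank part}

Assume $g(1+\rho)<1$. Write $C_N=U\Theta U^\T$, where $U$ has $d$ orthonormal columns, $d\ge1$ is fixed, and $\Theta$ is diagonal. The identities of Sylvester and Woodbury give
\begin{align}
\det(z-M)&=\det(z-gX_N)\det(I-U^\T RU\Theta),\label{eq:sylv}\\
(z-M)^{-1}&=R+RU\Theta(I-U^\T RU\Theta)^{-1}U^\T R.\label{eq:wood}
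\end{align}
By Theorem \ref{thm:OR}(iii), almost surely $U^\T R(z)U-r(z)I\to0$ uniformly on $\HH$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $g(1+\rho)>1$, the claim follows from Theorem \ref{thm:elliptic}, or from the semicircle law when $\rho=1$.

In the other case, consider any subsequence along which $\Theta$ converges, and let $\lambda_j$ be the limiting diagonal entries. The last determinant in \eqref{eq:sylv} converges uniformly on $\HH$ to $\prod_j(1-r(z)\lambda_j)$. On $[1,\infty)$ the function $r$ decreases from $1/\lambda_*$ to $0$, and some $\lambda_j$ exceeds $\lambda_*$. So the product has a zero in $(1,\infty)$, and it tends to $1$ at infinity. By Hurwitz's theorem, $M$ has an eigenvalue near this zero for all large $N$ in the subsequence. Every subsequence has a further subsequence of this kind, which proves the claim.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:main}(i) or those of Theorem \ref{thm:typical}.

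\begin{lemma}[Positivity on sparse vectors]\label{lem:pos}
There are $K,c,\delta>0$ such that eventually the following holds for all $z\in\HH$. The matrix $z-M$ is invertible, $\|(z-M)^{-1}\|\le K/|z|$, and
\begin{equation}\label{eq:pos}
\Re\big(w^*z(z-M)^{-1}w\big)\ge c\|w\|^2
\end{equation}
for every $w\in\C^N$ with at most $\delta N$ nonzero coordinates.
\end{lemma}

\begin{proof}
For an eigenvalue $\lambda$ of $C_N$ put
\[
\alpha(z,\lambda):=\frac1{zr(z)}-\frac\lambda z.
\]
By \eqref{eq:r}, $zr=1+\rho g^2r^2$ is bounded away from zero on $\HH$, so $|\alpha|\le K$. We claim that $\Re\alpha\ge c$ for large $N$. Note that $\Re(\lambda/z)\le\max\{\lambda,0\}$.

In the setting of Theorem \ref{thm:typical} we have $\lambda\le0$, and $\Re(1/(zr))\ge1/2$ because $|\rho g^2r^2|<1$. In the setting of Theorem \ref{thm:main}(i), equations \eqref{eq:r} and \eqref{eq:r1} give
\[
\Re\frac1{zr}=1-\Re\frac{s^2r}z\ge1-s^2r(1)=\lambda_*.
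\]
The claim follows in both cases.

In particular, $1-r\lambda=zr\alpha$ is bounded away from zero. By \eqref{eq:sylv}, \eqref{eq:wood} and Theorem \ref{thm:OR}(ii), $(z-M)^{-1}$ eventually exists and is uniformly bounded on $\HH$. For large $|z|$, the Neumann series gives $\|z(z-M)^{-1}-I\|\le1/2$. This proves the norm bound, and it proves \eqref{eq:pos} outside a fixed bounded set.

For $z$ in that bounded set, compress \eqref{eq:wood} by $P_S$ and apply Theorem \ref{thm:iso} to the columns of $U$. If $\delta$ is small, then $P_Sz(z-M)^{-1}P_S$ is as close as we wish to
\[
P_S\,z\big(r+r^2U\Theta(I-r\Theta)^{-1}U^\T\big)P_S=P_S\,z(r^{-1}-C_N)^{-1}P_S.
\]
The matrix $z(r^{-1}-C_N)^{-1}$ is normal with eigenvalues $1/\alpha(z,\lambda)$, and these have real part at least $c/K^2$.
\end{proof}

\subsection{Local stability}

\begin{theorem}\label{thm:local}
There are $a,K,c>0$ such that eventually every solution with $|x(0)|_N\le a$ satisfies \eqref{eq:decay}.
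\end{theorem}

\begin{proof}
Put $w:=\phi(x)-x$. Then $x=x^0+\mathcal Hw$, where
\[
x^0(t):=e^{(M-I)t}x(0),\qquad\mathcal Hf(t):=\int_0^te^{(M-I)(t-t')}Mf(t')\,dt'.
\]
The Fourier multiplier of $I+\mathcal H$ is $z(z-M)^{-1}$ on the line $\Re z=1$. Let $I_\ell=[0,\ell]$. Lemma \ref{lem:pos} and Plancherel's theorem give the following, with constants independent of $\ell$. First, $\|x^0\|_{I_\ell}\le K|x(0)|_N$ and $\|\mathcal Hf\|_{I_\ell}\le K\|f\|_{I_\ell}$. Second, if $f=P_Sf$ for a set $S$ with $|S|\le\delta N$, then
\begin{equation}\label{eq:coerc}
\int_0^\ell\langle f,f+\mathcal Hf\rangle_N\,dt\ge c\|f\|_{I_\ell}^2.
\end{equation}

Given $\eta>0$, choose $\eta'>0$ such that $|\phi(t)-t|\le\eta|t|$ for $|t|\le\eta'$. Let $S$ be the set of $i$ with $\sup_{I_\ell}|x_i|>\eta'$. By Minkowski's inequality and \eqref{eq:apriori},
\[
\eta'\sqrt{|S|/N}\le|x(0)|_N+\int_0^\ell|\dot x|_N\,dt\le e^{(K_0+1)\ell}|x(0)|_N.
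\]
So $|S|\le\delta N$ provided $|x(0)|_N\le a$, where $a=a(\eta,\ell)$ is small.

Write $w=f+f'$ with $f=P_Sw$, so that $\|f'\|_{I_\ell}\le\eta\|x\|_{I_\ell}$. Since $(\phi(t)-t)\phi(t)\le0$ for all real $t$, we have $\langle f,x+f\rangle_N\le0$. Insert $x=x^0+\mathcal Hf+\mathcal Hf'$ and use \eqref{eq:coerc}. This bounds $\|f\|_{I_\ell}$, and then $\|x\|_{I_\ell}$, by $K(|x(0)|_N+\eta\|x\|_{I_\ell})$.

Fix $\eta$ small enough to absorb the last term. Then $\|x\|_{I_\ell}\le K'|x(0)|_N$ with $K'$ independent of $\ell$. Take $\ell=8K'^2$. There is then a time $t\in[\ell/2,\ell]$ with $|x(t)|_N\le|x(0)|_N/2$. Iterating, and using \eqref{eq:apriori} between successive times, gives \eqref{eq:decay}.
\end{proof}

\section{Reduction to Gaussian couplings}\label{sec:univ}

Let $\mathcal X_N:=\BB$ in the setting of Theorem \ref{thm:main}(i), and $\mathcal X_N:=\{x^{(N)}\}$ in the setting of Theorem \ref{thm:typical}. We call the network \emph{$(\ell,T,\Lambda)$-quiet} if every solution starting in $\mathcal X_N$ has $\|v\|_I\le\Lambda$ on some interval $I\subset[0,T]$ of length $\ell$.

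Let $J$ be the centered Gaussian matrix with
\[
\E J_{ij}J_{kl}=N^{-1}(\delta_{ik}\delta_{jl}+\rho\,\delta_{il}\delta_{jk}).
\]
It satisfies condition {\bf C0}, and its law is invariant under orthogonal conjugation.

\begin{theorem}[Gaussian couplings]\label{thm:gauss}
In either setting there is $\Lambda$ with the following property. For every large integer $\ell$ there is $T$ such that the network with $X_N=J$ is $(\ell,T,\Lambda)$-quiet with high probability.
\end{theorem}

The two settings are treated in Sections \ref{sec:global} and \ref{sec:typical}.

\begin{lemma}[Universality]\label{lem:univ}
If the network with couplings $gJ+C_N$ is $(\ell,T,\Lambda)$-quiet with high probability, then the network with couplings $gX_N+C_N$ is eventually $(\ell,T,\Lambda+1)$-quiet.
\end{lemma}

\begin{proof}
Let $\eta>0$. Let $\mathcal S$ be the set of pairs $(x_0,w)$ of the following form. The point $x_0$ belongs to a fixed $\eta$-net of $\mathcal X_N$, for $|\cdot|_N$, of size $e^{O(N)}$. The path $w:[0,T]\to([-1,1]\cap\eta\mathbb Z)^N$ is constant on each interval $[j\eta,(j+1)\eta)$, and $\|w\|_I\ge\Lambda+\frac12$ for every interval $I\subset[0,T]$ of length $\ell$. Then $|\mathcal S|\le e^{O(N)}$. For a matrix $X$ put
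\begin{align*}
\chi(t)&:=e^{-t}x_0+\int_0^te^{-(t-t')}(gX+C_N)w(t')\,dt',\\
H(X;x_0,w)&:=\|w-\phi(\chi)\|_{[0,T]}^2\in[0,4T],
\end{align*}
and let $H(X)$ be the minimum over $\mathcal S$.

Suppose $\|gX+C_N\|\le K_0$. By Gronwall's inequality, the solution started at $x_0$ satisfies $\|v-w\|_{[0,T]}^2\le K_TH(X;x_0,w)$, with $K_T$ independent of $\eta$. Hence $(\ell,T,\Lambda)$-quietness implies $H(X)\ge c_1:=1/(4K_T)$. Conversely, suppose the network is not $(\ell,T,\Lambda+1)$-quiet. Rounding an offending solution then gives an element of $\mathcal S$ and shows that $H(X)\le c_1/2$, provided $\eta$ is small. We fix such an $\eta$. In particular, there is nothing to prove for those $N$ for which $\mathcal S$ is empty.

Define
\[
F(X):=-\frac1{\vartheta N}\log\sum_{(x_0,w)\in\mathcal S}e^{-\vartheta NH(X;x_0,w)},
\]
with a constant $\vartheta$ so large that $H-c_1/4\le F\le H$. The hypothesis gives $\liminf\E F(J)\ge3c_1/4$.

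The entry $y_{ij}$ affects only the coordinate $\chi_i$, and does so linearly, with a coefficient at most $g/\sqrt N$. So the partial derivatives of order $p\in\{1,2,3\}$ of $NH(X;x_0,w)$ in $(y_{ij},y_{ji})$ are $O(N^{-p/2})$. Those of $F$ are therefore $O(N^{-1-p/2})$.

Deleting the diagonal changes $F$ by $O(N^{-3/2}\sum_i|y_{ii}|)$, which tends to zero almost surely and in mean. So we may delete the diagonals of $X_N$ and $J$. Now replace the pairs $(y_{ij},y_{ji})$ by Gaussian pairs one at a time. Their first two moments agree, so Taylor's formula gives $\E F(X_N)-\E F(J)=O(N^2\cdot N^{-5/2})$. Revealing the pairs one at a time and applying Burkholder's inequality \cite{Bu} gives
\[
\E|F(X_N)-\E F(X_N)|^4=O\big((N^2\cdot N^{-3})^2\big)=O(N^{-2}).
\]
By the Borel--Cantelli lemma, eventually $H(X_N)\ge F(X_N)>c_1/2$.
\end{proof}

Assuming Theorem \ref{thm:gauss}, we can now finish the proofs of the main results.

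\begin{proof}[Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:typical}]
Let $a$ be as in Theorem \ref{thm:local}. Choose $\ell$ so large that $2K_1+K_0(\Lambda+1)\le a\sqrt\ell$. By Theorem \ref{thm:gauss} and Lemma \ref{lem:univ}, the network is eventually $(\ell,T,\Lambda+1)$-quiet for some fixed $T$. By \eqref{eq:xv} with $x'=0$, every solution starting in $\mathcal X_N$ satisfies $|x(t)|_N\le a$ at some time $t\le T$. Theorem \ref{thm:local} and \eqref{eq:apriori} then give \eqref{eq:decay} for these solutions. This proves Theorem \ref{thm:typical}.

For Theorem \ref{thm:main}(i) it remains to consider $x(0)\notin\BB$. Put $t_0:=\log|x(0)|_N$. By \eqref{eq:apriori}, $|x(t)|_N\le(K_0+1)e^{-t}|x(0)|_N$ for $t\le t_0$. In particular $x(t_0)\in\BB$, and \eqref{eq:decay} follows after adjusting the constants.
\end{proof}

\section{Gaussian couplings with nonnegative correlation}\label{sec:global}

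This section proves Theorem \ref{thm:gauss} under the hypotheses of Theorem \ref{thm:main}(i). We write $J=\sqrt\rho\,W+\sqrt{1-\rho}\,Z$. Here $W$ is the symmetric Gaussian matrix defined like $J$ with correlation $1$, and $Z$ is independent of $W$ with independent $N(0,1/N)$ entries. Thus
\[
M=A+\sigma Z,\qquad A:=sW+C_N,\qquad s=g\sqrt\rho,\quad\sigma:=g\sqrt{1-\rho}\le1.
\]

Choose $\lambda\in(g,\lambda_*)$ with $\lambda>\limsup\lambda_{\max}(C_N)$. For large $N$ we have $C_N\le\lambda UU^\T$. If $s>0$, Theorem \ref{thm:outliers} with correlation $1$ shows that the largest eigenvalue of $sW+\lambda UU^\T$ tends to $\lambda+s^2/\lambda<1$. If $s=0$, it equals $\lambda<1$. So there is $b\in(0,1/2)$ such that, with high probability,
\begin{equation}\label{eq:A}
\lambda_{\max}(A)\le1-b,\qquad\|A\|\le K_0,\qquad\|M\|\le K_0.
\end{equation}

In this section the constants $K$ are also independent of the parameters $h,n,T,\ell,k,\eps,\delta$ introduced below. These parameters are fixed as $N\to\infty$.

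\subsection{Traces with diagonal insertions}

We view an operator on $\R^N\otimes\R^n$ as an $N\times N$ array of $n\times n$ blocks, and let $\tau$ denote the average of its diagonal blocks. Let $\mathcal D$ be the set of block diagonal operators of norm at most $1$.

\begin{lemma}\label{lem:wick}
Let $Y$ be $J$ or $W$. Fix $n$, $j$ and $Y_1,\dots,Y_j\in\{Y,Y^\T\}$. Then, in probability,
\[
\sup_{B_0,\dots,B_j\in\mathcal D}\|\tau(B_0Y_1B_1\cdots Y_jB_j)\|\le\tr_N(Y_1\cdots Y_j)+o(1).
\]
\end{lemma}

\begin{proof}
All covariances of entries of $Y$ are nonnegative. By Wick's formula, every product of entries has nonnegative mean. Expanding the product, we get
\[
\|\E\,\tau(B_0Y_1\cdots Y_jB_j)\|\le\E\tr_N(Y_1\cdots Y_j)
\]
for fixed $B_0,\dots,B_j\in\mathcal D$.

Replace $Y$ by its Hilbert--Schmidt projection onto the convex set $\{\|Y\|\le5\}$. This changes $Y$ with exponentially small probability, and it changes the expectations by $o(1)$, uniformly in the $B_i$. Each entry of $\tau(\cdots)$ is now an $O(1/N)$-Lipschitz function of a standard Gaussian vector. It deviates from its mean by $\eta$ with probability at most $2e^{-c\eta^2N^2}$. Since $\mathcal D$ has $\eta$-nets of size $e^{O(N)}$ in operator norm, the deviations are $o(1)$ uniformly in the $B_i$. Taking all $B_i=I$ shows also that $\tr_N(Y_1\cdots Y_j)$ is within $o(1)$ of its mean.
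\end{proof}

\subsection{The driven system}

Let $0<h\le h_0:=\min\{1/2,(1-b)/K_0\}$. We identify a sequence $f=(f_0,\dots,f_{n-1})$ in $\R^N$ with an $N\times n$ matrix, and put
\[
\|f\|_h^2:=h\sum_t|f_t|_N^2,\qquad Q(f):=\frac hNf^\T f,\qquad(\cL f)_t:=\sum_{j<t}h(1-h)^{t-1-j}f_j.
\]
Then $\|\cL\|\le1$, and $\|f\Pi\|_h=\|Q(f)^{1/2}\Pi\|_2$ for every matrix $\Pi$ with $n$ rows. By \eqref{eq:AY}, $\Delta(Q(f),Q(f'))\le\sqrt2\|f-f'\|_h$.

Given $x_0$ and a field $y=(y_0,\dots,y_{n-1})$, define
\begin{equation}\label{eq:driven}
x_{t+1}=(1-h)x_t+h\big(A\phi(x_t)+y_t\big),\qquad\Psi(x_0,y):=(\phi(x_t))_{t<n}.
\end{equation}

\begin{lemma}[Worst-case gain]\label{lem:driven}
If $A$ satisfies \eqref{eq:A}, then
\begin{equation}\label{eq:lip}
\|\Psi(x_0,y)-\Psi(x_0',y')\|_h\le b^{-1}\big(|x_0-x_0'|_N+\|\cL(y-y')\|_h\big).
\end{equation}
If $y=y'$, then moreover $|x_n-x_n'|_N\le K(nh)^{-1/2}|x_0-x_0'|_N$.
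\end{lemma}

\begin{proof}
Let bars denote differences between the two solutions, and let $\bar v_t=\phi(x_t)-\phi(x_t')$. Then
\begin{equation}\label{eq:bar}
\bar x_t=(1-h)^t\bar x_0+\big(\cL(A\bar v+\bar y)\big)_t,
\end{equation}
and the first term has $\|\cdot\|_h$-norm at most $|\bar x_0|_N$.

The matrix $((1-h)^{|t-j|})_{t,j}$ is positive semidefinite, so the symmetric part of $\cL$ has spectrum in $[-h,1]$. Since $A$ is symmetric and acts on the other tensor factor, the symmetric part of $\cL A$ is at most $\max\{1-b,hK_0\}=1-b$. Also $|\bar v_t|_N^2\le\langle\bar v_t,\bar x_t\rangle_N$, because $0\le\phi'\le1$. Pairing \eqref{eq:bar} with $\bar v$ gives \eqref{eq:lip}.

If $\bar y=0$, then \eqref{eq:lip} and \eqref{eq:bar} give $\|\bar x\|_h\le K|\bar x_0|_N$. Restarting at time $j$ and using the Cauchy--Schwarz inequality in \eqref{eq:bar} gives $|\bar x_n|_N\le K|\bar x_j|_N$ for every $j<n$. Square this and sum over $j$.
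\end{proof}

For isotropic Gaussian fields the gain is smaller than in \eqref{eq:lip}. This is where the threshold $g(1+\rho)=1$ enters. Below, $\Xi$ denotes a matrix with $N$ rows and standard Gaussian entries, independent of everything else.

\begin{lemma}[Average gain]\label{lem:avg}
There are $\kappa<1$, $\beta\in(0,1/2)$ and $K$ such that, for fixed $h\le h_0$ and $n$, the following hold with high probability.
\begin{enumerate}[(i)]
\item The matrix $W$ is such that, for all $y^0$ and all $Q\ge0$, the field $y=y^0+\sigma h^{-1/2}\Xi Q^{1/2}$ satisfies
\[
\E_\Xi\|\Psi(0,y)-\E_\Xi\Psi(0,y)\|_h^2\le\kappa^2\tr Q.
\]
\item For all $j\le n$ and all diagonal matrices $D_1,\dots,D_j$ with entries in $[0,1]$, the product $\Phi=\prod_{i=1}^j((1-h)I+hMD_i)$ satisfies
\[
\big(\tr_N(\Phi\Phi^\T)^2\big)^{1/4}\le Ke^{-2\beta hj}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $\Psi$ in $y$ is $\mathcal G=\sum_{j<n}(D\cL A)^jD\cL$, where $D$ is diagonal with entries $\phi'(x_{t,i})$. Note that $D\cL\in\mathcal D$. By the Poincar\'e inequality, the variance in (i) is at most $\sigma^2\sup_D\|\tau(\mathcal G^\T\mathcal G)\|\tr Q$.

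Replacing $A$ by $sW$ changes $\mathcal G$ by an operator of rank and norm $O(1)$, and so changes $\tau(\mathcal G^\T\mathcal G)$ by $O(1/N)$. The moments of the semicircle law are nonnegative. Hence Lemma \ref{lem:wick} and \eqref{eq:r1} give
\[
\sup_D\|\tau(\mathcal G^\T\mathcal G)\|\le\sum_{i,j<n}s^{i+j}\tr_NW^{i+j}+o(1)\le\frac{r(1)^2}{1-s^2r(1)^2}+o(1).
\]
By \eqref{eq:r}, $(\sigma^2+s^2)r(1)^2=g^2r(1)^2<1$. So we may take any $\kappa<1$ with $\kappa^2>\sigma^2r(1)^2/(1-s^2r(1)^2)$.

(ii) Fix $\theta$ with $1+\rho<\theta<1/g$, and put $2\beta:=1-g\theta$. The circle $|z|=\theta$ surrounds $\mathcal E_\rho$. Theorem \ref{thm:OR}(ii) and Cauchy's formula therefore give $\|J^p\|\le K\theta^p$ for all $p$, with high probability. By Lemma \ref{lem:wick}, every product of $p$ factors $JD_i$ has normalized Schatten $4$-norm at most $K\theta^p+o(1)$, uniformly in the $D_i$.

Replacing $M$ by $gJ$ changes $\Phi$ by a matrix of rank and norm $O(1)$. Expanding the product, we bound the normalized Schatten $4$-norm of $\Phi$ by $K(1-h+hg\theta)^j+o(1)$. This is at most $2Ke^{-2\beta hj}$ for large $N$.
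\end{proof}

\subsection{Comparison with an independent field}

Let $T$ and $1/h$ be integers, let $n=T/h$, and let $0<\eps\le1$. Put $\eps_t:=\eps e^{-\beta ht}$. A \emph{path} is a sequence $\bx=(x_0,\dots,x_n)$ in $\R^N$. Given $W$, equation \eqref{eq:driven} identifies paths with pairs $(x_0,y)$. We write $V(\bx):=\Psi(x_0,y)$ and $Q(\bx):=Q(V(\bx))$.

For an $n\times n$ matrix $Q\ge0$, let $\P_Q$ be the law of
\begin{equation}\label{eq:PQ}
y=h^{-1/2}\big(\sigma\Xi Q^{1/2}+\Xi'\diag(\eps_t)\big),
\end{equation}
where $\Xi'$ is an independent copy of $\Xi$. For a closed set $\cB$ of paths, let $\cB_Q$ be the set of fields $y$ for which some $x_0$ gives a path $\bx\in\cB$ with
\begin{equation}\label{eq:near}
Q(\bx)\le Q\le Q(\bx)+2N^{-1}I.
\end{equation}
We say that $\cB$ is \emph{$u$-rare} if $\P_Q(\cB_Q)\le3e^{-uN}$ for every $Q$. This property depends on $W$ but not on $Z$.

For a solution $x$ of \eqref{eq:net}, let $\bx^*$ be the sampled path $x_t^*:=x(th)$. The \emph{tube of radius $K'$} around $x$ is the set of paths with $\|\bx-\bx^*\|_h\le K'$ and $|x_t-x_t^*|_N\le K'$ whenever $th$ is an integer.

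\begin{lemma}[Comparison]\label{lem:compare}
There is a constant $K_2$ with the following property. Let $\delta>0$ and $\eta:=(\delta+T^{-1/2})/\eps$. Assume $h\le\min\{h_0,\eps^2e^{-2\beta T}\}$ and
\[
u>K_2(\eps^2+\eta+\eta^2).
\]
Let $\cB$ be a deterministic closed set of paths that is $u$-rare with high probability. Then, with high probability, there is no solution with $x(0)\in\BB$ and $|x(T)-x(0)|_N\le\delta$ whose tube of radius $K_2$ is contained in $\cB$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ be the density of $N(0,a^2I_N)$. Let $F(y)$ be the final state $x_n$ of \eqref{eq:driven} when $x_0=0$. Define a random measure $\nu$ on paths by the density
\[
\gamma_\eps\big(x_0-F(y)\big)\prod_{t<n}\gamma_{\eps_t/\sqrt h}\big(y_t-\sigma Z\phi(x_t)\big)
\]
with respect to $dx_0\,dy$. We show that $\nu(\cB)$ is small on average, while every tube in question has large measure.

\emph{Upper bound.} Fix $W$ such that $\cB$ is $u$-rare. For a fixed path, the average over $Z$ of the product over $t$ is $p_{Q(\bx)}(y)$, where $p_Q$ is the density of $\P_Q$.

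Since $\tr Q(\bx)\le T$, there is a set of $N^{O(1)}$ matrices $Q\ge0$ such that every path satisfies \eqref{eq:near} for one of them. Under $\P_Q$ the rows of $y$ are independent with covariance $\Sigma_Q=h^{-1}(\sigma^2Q+\diag(\eps_t^2))$. Condition \eqref{eq:near} gives $\Sigma_{Q(\bx)}\le\Sigma_Q\le(1+O(1/N))\Sigma_{Q(\bx)}$, and therefore
\[
p_{Q(\bx)}\le\big(\det\Sigma_Q/\det\Sigma_{Q(\bx)}\big)^{N/2}p_Q=O(1)\,p_Q.
\]
Integrating first over $x_0$ and then over $y\in\cB_Q$, we obtain
\begin{equation}\label{eq:upper}
\E_Z\,\nu(\cB)\le N^{O(1)}e^{-uN}.
\end{equation}

\emph{Lower bound.} Fix $W$ and $Z$ satisfying \eqref{eq:A} and Lemma \ref{lem:avg}(ii). Let $x$ be any solution with $x(0)\in\BB$ and $|x(T)-x(0)|_N\le\delta$. Then
\[
x_{t+1}^*=(1-h)x_t^*+hM\phi(x_t^*)+hd_t,\qquad|d_t|_N\le Kh\le K\eps_t^2.
\]
Let $D_t:=\diag\phi'(x_t^*)$, and let $\xi_{-1},\dots,\xi_{n-1}$ be independent standard Gaussian vectors. Consider the random path $x_t:=x_t^*+\zeta_t$, where
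\[
\zeta_0=\eps\xi_{-1},\qquad\zeta_{t+1}=(1-h)\zeta_t+hMD_t\zeta_t+\sqrt h\,\eps_t\xi_t.
\]
Expectations below are over the $\xi_t$. By Lemma \ref{lem:avg}(ii), the covariance matrix $\Gamma_t$ of $\zeta_t$ satisfies
\[
(\tr_N\Gamma_t^2)^{1/2}\le K\eps^2e^{-4\beta ht}+K\sum_{j<t}h\eps_j^2e^{-4\beta h(t-j-1)}\le K\eps_t^2.
\]
Consequently
\begin{equation}\label{eq:zeta}
\E|\zeta_t|_N^2\le K\eps_t^2,\qquad\frac1N\sum_i\E\zeta_{t,i}^4\le3\tr_N\Gamma_t^2\le K\eps_t^4.
\end{equation}

Let $(x_0,y)$ be the coordinates of this path. Direct substitution gives
\[
x_0-F(y)=\eps(\xi_{-1}+f_{-1}),\qquad y_t-\sigma Z\phi(x_t)=\frac{\eps_t}{\sqrt h}(\xi_t+f_t),
\]
where
\[
f_{-1}:=\frac{x_0^*-F(y)}\eps,\qquad f_t:=\frac{\sqrt h}{\eps_t}\Big(d_t-M\big(\phi(x_t)-\phi(x_t^*)-D_t\zeta_t\big)\Big).
\]
The map from the $\xi_t$ to $(x_0,y)$ is triangular: $x_0=x_0^*+\eps\xi_{-1}$, and $y_t-\eps_t\xi_t/\sqrt h$ depends only on the earlier $\xi_j$. So the density of $\nu$ with respect to the law of our random path is $e^{-\Omega}$, where
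\[
\Omega:=\sum_{t=-1}^{n-1}\Big(\xi_t\cdot f_t+\frac12\|f_t\|^2\Big).
\]

By Taylor's formula and \eqref{eq:zeta},
\[
\sum_{t\ge0}\E|f_t|_N^2\le K\sum_th\eps_t^2\le K\eps^2.
\]
This bound does not depend on $T$, because $\eps_t$ decays. For $t\ge0$ the vector $f_t$ depends only on the earlier $\xi_j$. Hence $\sum_{t\ge0}\xi_t\cdot f_t$ has mean zero and variance $O(N)$. Finally, Lemma \ref{lem:driven} gives
\[
|x_0^*-F(y)|_N\le\delta+|\zeta_n|_N+|x_n-F(y)|_N\le\delta+|\zeta_n|_N+KT^{-1/2}|x_0|_N,
\]
so $\E|f_{-1}|_N^2\le K\eta^2$. Altogether, $\E|\Omega|\le K(\eps^2+\eta+\eta^2)N$ for large $N$.

By \eqref{eq:zeta}, both $\|\zeta\|_h^2$ and $\sum_{th\in\mathbb Z}|\zeta_t|_N^2$ have mean at most $K$. Choose $K_2$ large. By Markov's inequality, with probability at least $1/2$ the random path lies in the tube of radius $K_2$ and $\Omega\le K_2(\eps^2+\eta+\eta^2)N$. The tube therefore has $\nu$-measure at least
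\[
\tfrac12\exp\big(-K_2(\eps^2+\eta+\eta^2)N\big).
\]
By \eqref{eq:upper} and Markov's inequality, $\nu(\cB)$ is smaller than this with high probability.
\end{proof}

\subsection{Two rare sets}

Let $I_1,\dots,I_k\subset[0,T]$ be disjoint half-open intervals of the same length with integer endpoints. We call them \emph{windows}. Let $V_a$ and $y_a$ be the restrictions of $V(\bx)$ and $y$ to the times $t$ with $th\in I_a$. For an $n\times n$ matrix $Q$, let $Q^I$ be the principal submatrix indexed by all the windows.

Put $K_3:=K_1+2K_2+2$. Let $\cB(I,\Lambda_0)$ be the closed set of paths with the following two properties:
\begin{itemize}
\item $|x_t|_N\le K_3$ at the left endpoint of each window;
\item $\Delta(Q(\bx)^I,\hat Q)\le K_3$ for some exchangeable matrix $\hat Q$ as in \eqref{eq:exch} with $\tr Q_1\ge\Lambda_0$. When $k=1$ we require $Q_0=0$.
\end{itemize}

\begin{lemma}\label{lem:rare}
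There are constants $u_0,\Lambda_0>0$ and $k_0\ge2$ such that, if $k=1$ or $k\ge k_0$, then $\cB(I,\Lambda_0)$ is $u_0k$-rare with high probability.
\end{lemma}

\begin{proof}
Define $u_0\le1$ by $\kappa+b^{-1}\sqrt{2u_0}=(1+\kappa)/2$, and put $u:=u_0k$. Choose $k_0$ with $\sqrt{1-1/k_0}\ge(3+\kappa)/4$. Fix $W$ such that the bounds on $A$ in \eqref{eq:A} hold, and such that Lemma \ref{lem:avg}(i) holds for the length of a window.

Fix $Q$ with $\cB_Q\ne\emptyset$. By \eqref{eq:AY}, condition \eqref{eq:near} implies $\Delta(Q(\bx)^I,Q^I)\le1$ for large $N$. We can therefore fix one exchangeable $\hat Q$ as above, with $q:=\tr Q_1\ge\Lambda_0$, such that $\Delta(Q^I,\hat Q)\le K_3+1$. Every path satisfying \eqref{eq:near} then has $\Delta(Q(\bx)^I,\hat Q)\le K_3+2$.

Realize the restriction of $y$ to the windows as in \eqref{eq:PQ}, with $Q^I$ in place of $Q$. Using the same $\Xi$, put $\hat y:=\sigma h^{-1/2}\Xi\hat Q^{1/2}$. Each column of $\cL$ has squared norm at most $h$, so $\|\diag(\eps_t)\cL^\T\|_2^2\le h\sum_t\eps_t^2\le K$. The same bound holds when $\cL$ acts separately on each window. Two applications of \eqref{eq:gauss} show that, outside an event of probability $2e^{-uN}$,
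\[
\sum_a\|\cL(y_a-\hat y_a)\|_h^2\le K(1+u)\le Kk.
\]
By \eqref{eq:lip}, every path in $\cB(I,\Lambda_0)$ with field $y$ then satisfies
\begin{equation}\label{eq:Vhat}
\sum_a\|V_a-\Psi(0,\hat y_a)\|_h^2\le Kk.
\end{equation}

Since $\hat Q$ is exchangeable, we may write $\hat y_a=y^0+\sigma h^{-1/2}\Xi_aQ_1^{1/2}$ with $y^0,\Xi_1,\dots,\Xi_k$ independent, enlarging the probability space if needed. The conditional mean $\bar\Psi:=\E[\Psi(0,\hat y_a)\mid y^0]$ does not depend on $a$. Given $y^0$, consider
\[
\Big(\sum_a\|\Psi(0,\hat y_a)-\bar\Psi\|_h^2\Big)^{1/2}.
\]
By Lemma \ref{lem:avg}(i), its mean is at most $\kappa\sqrt{kq}$. By \eqref{eq:lip}, it is a $b^{-1}\sqrt{q/N}$-Lipschitz function of $(\Xi_1,\dots,\Xi_k)$. It therefore exceeds $\frac{1+\kappa}2\sqrt{kq}$ with probability at most $e^{-uN}$. Combining this with \eqref{eq:Vhat}, outside an event of probability $3e^{-uN}$ every path in $\cB(I,\Lambda_0)$ with field $y$ satisfies
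\begin{equation}\label{eq:up}
\Big(\sum_a\|V_a-\bar\Psi\|_h^2\Big)^{1/2}\le\frac{1+\kappa}2\sqrt{kq}+K\sqrt k.
\end{equation}

We now bound the left side from below for a path satisfying \eqref{eq:near}. If $k\ge k_0$, let $\Pi:=(I_k-\mathbf 1\mathbf 1^\T/k)\otimes I$. The left side of \eqref{eq:up} is at least
\[
\|(V_1,\dots,V_k)\Pi\|_h\ge\|\hat Q^{1/2}\Pi\|_2-K_3-2=\sqrt{(k-1)q}-K_3-2.
\]
If $k=1$, then $y^0=0$. Since $\Psi(0,\cdot)$ is odd, $\bar\Psi=0$, and the left side is at least $\sqrt q-K_3-2$.

In both cases \eqref{eq:up} forces $\frac{1-\kappa}4\sqrt q\le K$. This is false if $\Lambda_0$ is a sufficiently large constant. Hence $\P_Q(\cB_Q)\le3e^{-uN}$.
\end{proof}

\subsection{Recurrence and closed orbits}

\begin{lemma}[Every orbit almost repeats]\label{lem:rec}
There is $\Lambda_1$ such that for every integer $\ell\ge1$ there is an integer $T$ with the following property. With high probability, every solution starting in $\BB$ has integers $t_1,t_2$ with $0\le t_1$ and $t_1+\ell\le t_2\le T-\ell$ such that
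\[
\|v(t_1+\cdot)-v(t_2+\cdot)\|_{[0,\ell]}\le\Lambda_1.
\]
\end{lemma}

\begin{proof}
Take $\eps=1$ and $\delta=2K_1$. Then $\eta\le2K_1+1$, and every solution in $\BB$ has $|x(T)-x(0)|_N\le\delta$. Fix $k\ge k_0$ so large that $u=u_0k$ satisfies the hypothesis of Lemma \ref{lem:compare} for all $T\ge1$.

Choose an integer $p\ge4K_1\sqrt{k\ell}$. Let $k'$ be given by Lemma \ref{lem:ramsey} for $k$ tuples of length $p\ell$, and put $T:=k'\ell$. Take $h$ small, with $1/h$ a multiple of $p$. Apply Lemmas \ref{lem:compare} and \ref{lem:rare} to each choice $I$ of $k$ windows among the intervals $[j\ell,(j+1)\ell)$, $0\le j<k'$. With high probability, no solution in $\BB$ has its tube of radius $K_2$ inside any of the sets $\cB(I,\Lambda_0)$.

Consider a solution in $\BB$. To each of the $k'$ intervals attach the values of $v$ at the multiples of $1/p$ in it. Lemma \ref{lem:ramsey} selects $k$ windows $I$ whose joint Gram matrix $\Gamma$ is within trace norm distance $1$ of an exchangeable matrix. Let $\tilde V$ be the sequence on these windows obtained by holding each value for time $1/p$. Then $Q(\tilde V)=p^{-1}\iota\Gamma\iota^\T$, where $\iota$ is an isometry acting in the same way on each window. Also, $\tilde V$ is within $2K_1\sqrt{k\ell}/p\le1/2$ of the restriction of $V(\bx^*)$ in the norm $\|\cdot\|_h$. By \eqref{eq:AY}, there is an exchangeable $\hat Q$ with $\Delta(Q(\bx^*)^I,\hat Q)\le2$.

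Every path in the tube has $\Delta(Q(\bx)^I,\hat Q)\le2+\sqrt2K_2\le K_3$, and has $|x_t|_N\le K_3$ at integer times. Since the tube is not contained in $\cB(I,\Lambda_0)$, we must have $\tr Q_1<\Lambda_0$. Taking $\Pi=(e_1-e_2)\otimes I$, we find that the restrictions of $V(\bx^*)$ to two of the windows differ by at most
\[
\|\hat Q^{1/2}\Pi\|_2+2\sqrt2\le\sqrt{2\Lambda_0}+2\sqrt2
\]
in $\|\cdot\|_h$. For small $h$, passing from sums to integrals adds at most $1$.
\end{proof}

\begin{lemma}[Almost closed orbits are quiet]\label{lem:closed}
There are $\delta,T_0,\Lambda>0$ such that, for every integer $T\ge T_0$, the following holds with high probability. Every solution with $x(0)\in\BB$ and $|x(T)-x(0)|_N\le\delta$ satisfies $\|v\|_{[0,T]}\le\Lambda$.
\end{lemma}

\begin{proof}
Choose $\eps\le1$ with $K_2\eps^2<u_0/2$. Then choose $\delta$ and $T_0$ such that $K_2(\eta+\eta^2)<u_0/2$ for all $T\ge T_0$. Apply Lemmas \ref{lem:compare} and \ref{lem:rare} with small $h$ and the single window $[0,T)$.

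If a solution had $\|V(\bx^*)\|_h^2\ge\Lambda_0$, then the choice $\hat Q=Q(\bx^*)$ would show that its tube lies in $\cB(I,\Lambda_0)$. With high probability this does not occur. So we may take $\Lambda=\sqrt{\Lambda_0}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss} in the setting of Theorem \ref{thm:main}(i)]
Let $\ell\ge T_0$ be an integer with $2K_1+K_0\Lambda_1\le\delta\sqrt\ell$. Take $T$ from Lemma \ref{lem:rec}. With high probability, the conclusion of that lemma holds, and so does the conclusion of Lemma \ref{lem:closed} for every integer length in $[\ell,T]$.

Let $x$ start in $\BB$, and let $t_1,t_2$ be as in Lemma \ref{lem:rec}. By \eqref{eq:xv}, there is $t\in[0,\ell]$ with $|x(t_1+t)-x(t_2+t)|_N\le\delta$. Lemma \ref{lem:closed}, applied to the solution started at $x(t_1+t)\in\BB$, gives $\|v\|_{[t_1+t,\,t_2+t]}\le\Lambda$. This interval lies in $[0,T]$ and has length at least $\ell$.
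\end{proof}

\section{Gaussian couplings and a prescribed initial state}\label{sec:typical}

Now let $-1\le\rho\le1$. The maximum of $w\cdot Jw$ on the unit sphere tends to $\sqrt{2(1+\rho)}$. On a subspace generated by boundedly many multiplications by $J$, the maximum is asymptotically at most $1+\rho$.

\begin{lemma}\label{lem:adapt}
Fix $n$. Let $w_1$ be deterministic, and let each $w_j$, $j\le n$, be a measurable function of $Jw_1,\dots,Jw_{j-1}$. Then, in probability, uniformly over $w$ in the span of $w_1,\dots,w_n$,
\[
w\cdot Jw\le(1+\rho+o(1))\|w\|^2.
\]
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt procedure to get orthonormal vectors $e_1,\dots,e_n$. If $w_j$ lies in the span of the earlier $e_i$, choose $e_j$ by a fixed measurable rule. Each $e_j$ is a function of $Je_1,\dots,Je_{j-1}$.

These are linear measurements of $J$, each selected on the basis of the earlier outcomes. The conditional law of $J$ given them is thus computed as if the $e_i$ were deterministic. By orthogonal invariance we may compute it in the standard basis. We find that, given $Je_1,\dots,Je_{j-1}$, the vector
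\[
\gamma_j:=Je_j-\rho\sum_{i<j}(e_j\cdot Je_i)\,e_i
\]
is centered Gaussian with covariance $N^{-1}(I-\rho^2\sum_{i<j}e_ie_i^\T+\rho e_je_j^\T)$. Hence, in probability, $\gamma_i\cdot\gamma_j\to\delta_{ij}$, and $e_i\cdot\gamma_j\to0$ for $i\le j$.

The matrix $B:=(e_i\cdot\gamma_j)_{i,j}$ therefore has norm at most $1+o(1)$, and is strictly lower triangular up to $o(1)$. By the definition of $\gamma_j$,
\[
(e_i\cdot Je_j)_{i,j}=B+\rho B^\T+o(1).
\]
The quadratic form of $B+\rho B^\T$ is $1+\rho$ times that of $B$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss} in the setting of Theorem \ref{thm:typical}]
Take $T=\ell$. Let $\tilde x_j$ be the Euler scheme for \eqref{eq:net} with step $h$, started at $x^{(N)}$. The vectors $\phi(\tilde x_j)$ satisfy the hypothesis of Lemma \ref{lem:adapt}. When $\|J\|\le5$, they approximate $v$ on $[0,T]$ within $K_Th$ in $|\cdot|_N$. Since $h$ is arbitrary, in probability
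\[
\langle v,Jv\rangle_N\le(1+\rho)|v|_N^2+o(1)\qquad\text{uniformly on }[0,T].
\]

Let $\mathcal V(x):=N^{-1}\sum_i\int_0^{x_i}\phi$, so that $0\le\mathcal V(x)\le|x|_N$. Using $\langle v,x\rangle_N\ge|v|_N^2$ and $C_N\le0$, we get
\[
\frac d{dt}\mathcal V(x)=\langle v,-x+Mv\rangle_N\le-\big(1-g(1+\rho)\big)|v|_N^2+o(1).
\]
So, with high probability, $\|v\|_{[0,T]}^2\le(K_1+1)/(1-g(1+\rho))$. This bound does not depend on $\ell$.
\end{proof}

\appendix

\section{Bilinear forms}

The following bound of Hanson--Wright type is proved by the decoupling argument of \cite{RV}.

\begin{lemma}\label{lem:hw}
Let $(\alpha_j,\beta_j)$ be at most $N$ independent centered random vectors in $\R^2$, with $\E e^{t\alpha_j}$ and $\E e^{t\beta_j}$ at most $e^{L^2t^2}$ for all real $t$. Let $B$ be a deterministic real matrix with $\|B\|\le1$. For each $\eta>0$ there is $c=c(L,\eta)>0$ such that
\[
\P\big(|\alpha^\T B\beta-\E\alpha^\T B\beta|\ge\eta N\big)\le4e^{-cN}.
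\]
\end{lemma}

\begin{proof}
The diagonal part is a sum of independent subexponential variables, and Bernstein's inequality applies to it. For a set $I$ of indices put $\Sigma_I:=\sum_{i\in I,\,j\notin I}\alpha_iB_{ij}\beta_j$. The off-diagonal part is four times the average of $\Sigma_I$ over all $I$.

The families $(\alpha_i)_{i\in I}$ and $(\beta_j)_{j\notin I}$ are independent. Hence
\[
\E e^{t\Sigma_I}\le\E e^{L^2t^2\|\beta\|^2}\le e^{K_Lt^2N}
\]
for $|t|\le t_0(L)$. Jensen's and Markov's inequalities, with $t$ small of either sign, complete the proof.
\end{proof}

\section{Exchangeable Gram matrices}\label{app:gram}

\begin{proof}[Proof of Lemma \ref{lem:ramsey}]
Suppose there is a counterexample for every $k'$. By a diagonal argument, the Gram matrices of these counterexamples converge entrywise along a subsequence. The limit is the Gram matrix of an infinite family $(w_{a,j})_{a\ge1,\,j\le p}$ in the unit ball of a Hilbert space. For this family, the Gram matrix of any $k$ tuples is at trace norm distance at least $1$ from every exchangeable matrix.

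Pass to a subsequence in $a$ along which $w_{a,j}$ converges weakly to some $w_j$ for each $j$, and the Gram matrix of $(w_{a,j}-w_j)_{j\le p}$ converges to some $Q_1$. Let $Q_0$ be the Gram matrix of $(w_j)_{j\le p}$. Choose $a_1$ large, then $a_2$ large depending on $a_1$, and so on. The Gram matrix of the tuples $a_1,\dots,a_k$ is then arbitrarily close to \eqref{eq:exch}, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} H. Araki, S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{BG} G. Ben Arous, A. Guionnet, \emph{Large deviations for Langevin spin glass dynamics}, Probab. Theory Related Fields \textbf{102} (1995), 455--509.

\bibitem{BN} F. Benaych-Georges, R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

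\bibitem{Bo} E. Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014), 333--366.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press (2013).

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CT} T. Cabana, J. Touboul, \emph{Large deviations, dynamics and phase transitions in large stochastic heterogeneous neural networks}, arXiv:1302.6951.

\bibitem{Ch} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{Comp} \emph{Complexity and dynamics of partially symmetric random neural networks}, preprint, arXiv:2512.24439.

\bibitem{Count} \emph{Counting fixed points in partially symmetric randomly coupled dynamics: a replica approach}, preprint, arXiv:2612.36818.

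\bibitem{DG} A. Dembo, R. Gheissari, \emph{Diffusions interacting through a random matrix: universality via stochastic Taylor expansion}, Probab. Theory Related Fields \textbf{180} (2021), 1057--1097.

\bibitem{FT} M. Forti, A. Tesi, \emph{New conditions for global stability of neural networks with application to linear and quadratic programming problems}, IEEE Trans. Circuits Systems I \textbf{42} (1995), 354--366.

\bibitem{KY} A. Knowles, J. Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. \textbf{66} (2013), 1663--1750.

\bibitem{MBO} D. Mart\'i, N. Brunel, S. Ostojic, \emph{Correlations between synapses in pairs of neurons slow down dynamics in randomly connected neural networks}, Phys. Rev. E \textbf{97} (2018), 062314.

\bibitem{MO} F. Mastrogiuseppe, S. Ostojic, \emph{Linking connectivity, dynamics, and computations in low-rank recurrent neural networks}, Neuron \textbf{99} (2018), 609--623.

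\bibitem{Mat} K. Matsuoka, \emph{Stability conditions for nonlinear continuous neural networks with asymmetric connection weights}, Neural Networks \textbf{5} (1992), 495--500.

\bibitem{NO} H. Nguyen, S. O'Rourke, \emph{The elliptic law}, Int. Math. Res. Not. (2015), 7620--7689.

\bibitem{OR} S. O'Rourke, D. Renfrew, \emph{Low rank perturbations of large elliptic random matrices}, Electron. J. Probab. \textbf{19} (2014), no. 43; arXiv:1309.5326.

\bibitem{PS} R. T. Powers, E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013), no. 82.

\bibitem{SCS} H. Sompolinsky, A. Crisanti, H.-J. Sommers, \emph{Chaos in random neural networks}, Phys. Rev. Lett. \textbf{61} (1988), 259--262.

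\bibitem{Tao} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields \textbf{155} (2013), 231--263.

\bibitem{WG} G. Wainrib, M. N. Galtier, \emph{A local echo state property through the largest Lyapunov exponent}, Neural Networks \textbf{76} (2016), 39--45.

\bibitem{WT} G. Wainrib, J. Touboul, \emph{Topological and dynamical complexity of random neural networks}, Phys. Rev. Lett. \textbf{110} (2013), 118101.

\bibitem{Z} G. Zames, \emph{On the input-output stability of time-varying nonlinear feedback systems, Part II}, IEEE Trans. Automat. Control \textbf{11} (1966), 465--476.

\bibitem{ZMW} B. Zhang, D. J. Miller, Y. Wang, \emph{Nonlinear system modeling with random matrices: echo state networks revisited}, IEEE Trans. Neural Netw. Learn. Syst. \textbf{23} (2012), 175--182.

\end{thebibliography}
\end{document}
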